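\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,hmargin=25mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\q}{\mathfrak q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\title[Matrix depth and extensions]{Matrix Depth, Corners and Extensions for Cartan-Type Lie Algebras}
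\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a restricted simple Lie algebra of Cartan type in $n$
variables, in characteristic $p\ge5$. Ma showed that its reduced
enveloping algebra at a nonzero $p$-character has a matrix factor of size
$p$. We raise this to $p^n$, which is best possible. At every character we
construct a matrix corner and identify its associated graded algebra as a
twisted restricted enveloping algebra. For all heights $2\le h\le p-3$
this reduces the simple modules to a subalgebra of $\g_0$ and bounds their
extensions in every degree. The largest matrix factor has the
Kac--Weisfeiler size for three classes of characters, but the
Kac--Weisfeiler bound fails for $W(n)$ when $n\ge p+3$. We compute the
self-extensions for $W(1)$ at odd height, completing its $\Ext^1$ quivers,
and for $W(n)$ at general homogeneous characters of degree between $10$
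and $p-3$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, of characteristic $p\ge5$,
and modules are finite-dimensional. Let $\g=\bigoplus_i\g_i$ be one of
\begin{equation}\label{eq:families}
 W(n),\quad S(n)^{(1)}\ (n\ge3),\quad H(n)^{(2)}\ (n\ge2\text{ even}),\quad
 K(n;\mathbf1)^{(1)}\ (n\ge3\text{ odd}),
\end{equation}
with its standard grading. Put $\g_{(j)}=\bigoplus_{i\ge j}\g_i$, so that
$n=\dim\g/\g_{(0)}$. For $\chi\in\g^*$ set
\[
 u_\chi(\g)=U(\g)/\bigl(x^p-x^{[p]}-\chi(x)^p\bigr),\qquad
 \g^\chi=\{x:\chi([x,\g])=0\},\qquad d(\chi)=\tfrac12\dim\g/\g^\chi .
\]
The \emph{matrix depth} $r(\chi)$ is the largest $r$ for which
$u_\chi(\g)\cong\Mat_{p^r}(C_\chi)$ with some algebra $C_\chi$, the
\emph{terminal corner}. Equivalently, $p^{r(\chi)}$ is the largest power
of $p$ dividing the dimension of every $u_\chi(\g)$-module
\cite[Proposition~10.2]{Ma}.

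The extensions between simple modules, and the dependence of such powers
of $p$ on the character, are Problems~4 and~11 of Benkart and Feldvoss
\cite{BF}. Ma proved that $r(\chi)\ge1$ for $\chi\ne0$, and expressed the
extension groups through the multiplication of $C_\chi$
\cite[Theorem~1.1]{Ma}. That theorem leaves both $r(\chi)$ and $C_\chi$ to
be found. We give the sharp lower bound for the depth, and describe a
corner in terms of the Lie algebra.

The \emph{height} $h$ of $\chi\ne0$ is the least $j$ with
$\chi(\g_{(j)})=0$. The \emph{leading form} $\xi$ agrees with $\chi$ on
$\g_{h-1}$ and is zero on the other components. If $\chi=\xi$, then $\chi$
is \emph{homogeneous} of degree $h-1$. Call $\chi$ \emph{nonsingular} if
$h\ge2$ and $\g^\xi\subseteq\g_{(0)}$.

\begin{theorem}\label{thm:main}
Let $\g$ be as in \eqref{eq:families} and let $0\ne\chi\in\g^*$.
\begin{enumerate}[label=\textup{(\arabic*)}]
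\item One has $r(\chi)\ge n$, with equality whenever $h\le0$.
\item There is a graded restricted subalgebra $\z\subseteq\g$, of even
codimension $2m$, such that
\[
 u_\chi(\g)\cong\Mat_{p^m}(C),\qquad \gr C\cong B
\]
for a finite filtration of $C$. Here $B$ is the twisted restricted
enveloping algebra of $\z$ presented in \eqref{eq:B}. If $h\ge2$, then
$\z\subseteq\g^\xi$, and so $r(\chi)\ge m\ge d(\xi)$.
\item Suppose that $\chi$ is nonsingular, as it always is when
$2\le h\le p-3$. The simple $u_\chi(\g)$-modules $L(E)$ are indexed by the
simple modules $E$ of the degree-zero part $B_0$, and
$\dim L(E)=p^m\dim E$. The algebras $u_\chi(\g)$ and $B$ have the same
Cartan matrix, and
\[
 \dim\Ext^i_{u_\chi(\g)}\bigl(L(E),L(E')\bigr)
 \le\dim H^i\bigl(u_0(\z),\Hom_k(E,E')\bigr)\qquad(i\ge0).
\]
\end{enumerate}
\end{theorem}

The subalgebra $\z$ and the twist are obtained from $\chi$ by linear
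algebra in $\g$ and extraction of $p$th roots. In part~(3) the algebra
$B_0$ is generated by $\z_0\subseteq\g_0$, so the depth is reduced to a
Lie algebra of dimension at most $n^2$. This leads to exact values.

\begin{theorem}[Exact depth]\label{thm:depth}
Let $\g$ be as in \eqref{eq:families} and let $\chi$ have height $h\ge2$.
Then $r(\chi)=d(\chi)$, and some simple module has dimension
$p^{d(\chi)}$, in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi$ is nonsingular and homogeneous of degree prime to $p$; here
$\gr C_\chi\cong u_0(\g^\chi)$;
\item $h\le p$ and $\g^\xi\subseteq\g_{(1)}$; here $C_\chi$ is local and
$\gr C_\chi\cong u_0(\z)$;
\item $p\ge2n(h+1)$ and $p>n^2+1$, with no other condition on $\chi$.
\end{enumerate}
For $n\ge p+3$, however, $W(n)$ has a nonsingular character of height
$p+1$ with $r(\chi)<d(\chi)$.
\end{theorem}

Premet asked which restricted Lie algebras satisfy the Kac--Weisfeiler
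bound $r(\chi)\ge d(\chi)$ at every character and attain it
\cite[\S4.4, Question~1]{Premet95}. By the last assertion, the bound fails
for some restricted simple Lie algebra in each characteristic $p\ge5$.

Boe, Nakano and Wiesner found the $\Ext^1$ quivers of $W(1)$ except at
heights $2\le h\le p-2$, where they gave lower bounds \cite{BNW}. Ma
settled the even heights \cite[Theorem~15.2]{Ma}. The next theorem
recovers that formula, supplies the odd heights, and passes to higher
rank.

\begin{theorem}[Self-extensions]\label{thm:ext}
In each of the following cases $u_\chi(\g)$ has a unique simple module $L$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\g=W(1)$ and $2\le h\le p-2$, then
\[
 \dim\Ext^1_{u_\chi(\g)}(L,L)=
 \begin{cases}
 \min\{h+2,\ p-h-2\},&h\text{ even},\\
 \min\{(h+1)/2,\ p-h-1\},&h\text{ odd}.
 \end{cases}
\]
\item Let $\g=W(n)$, and let $\chi$ be homogeneous of degree $\ell\ge1$,
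with $p\nmid\ell$ and $\g^\chi\subseteq\g_{(3)}$. Then
$\dim\Ext^1_{u_\chi(\g)}(L,L)$ is the minimal number of generators of the
restricted Lie algebra $\g^\chi$. For $n\ge2$ and $10\le\ell\le p-3$ the
hypothesis holds on a dense open subset of $\g_\ell^*$.
\end{enumerate}
\end{theorem}

At singular characters of positive height we obtain only lower bounds for
the depth, and we do not claim equality in Theorem~\ref{thm:main}(3) in
general.

Holmes and Zhang studied the simple modules at height at most one
\cite{HZ02} and at homogeneous characters \cite{HZ06}. Zhang used a
nonsingularity condition of the above kind to induce simple modules from
$\g_{(0)}$ \cite{Zhang}. The inequality $r(\chi)\ge d(\xi)$, taken alone,
is close to the deformation results of Premet and Skryabin \cite{PS} and
to Skryabin's criterion for admissible subalgebras \cite{Skryabin}. Ma
applied that criterion to a slice of characters of the Melikian algebra
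\cite{MaMel}, and Ma and Premet studied the Azumaya locus of $W(2)$
\cite{MP}. Shi classified the simple modules of restricted Lie algebras of
dimension less than $p$ \cite{Shi}. No algebra in \eqref{eq:families} is
that small, but we apply Shi's theorem to $B_0$ in case (c) of
Theorem~\ref{thm:depth}. Nothing else here depends on it.

The model for Theorem~\ref{thm:main}(2) is the reductive case, with
Premet's matrix decomposition \cite{Premet02} and the filtration of a
finite $W$-algebra whose graded algebra is the enveloping algebra of a
centralizer \cite{BGK}. The subspaces used below are patterned on Vergne's
polarizations \cite{Vergne}. The quadratic correction in
Section~\ref{sec:corner} is the usual Weil representation; versions of it
occur in \cite{MaMel,Shi}.

Sections~\ref{sec:forms}--\ref{sec:nonsingular} construct the corner and
describe its modules. Section~\ref{sec:sharp} proves the bound
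$r(\chi)\ge n$. The exact depths and the counterexample are in
Section~\ref{sec:kw}, and the self-extensions in Section~\ref{sec:self}.

\section{Adapted forms and matrix lemmas}\label{sec:forms}

In this section and the next, $\g=\bigoplus_i\g_i$ is any
finite-dimensional $\mathbb Z$-graded restricted Lie algebra with
$\g_i^{[p]}\subseteq\g_{pi}$. Depth, height and leading form are defined
as before. Fix $\chi\in\g^*$. For a second form $\lambda\in\g^*$ put
\[
 \beta(x,y)=\lambda([x,y]),\qquad
 \Delta(x)=\chi(x)^p-\lambda(x)^p+\lambda(x^{[p]}).
\]
Taking orthogonal spaces with respect to $\beta$, define
\[
 \g^{a,b}=\g_{(a)}\cap\g_{(1-b)}^{\perp}\qquad(b\le a).
\]
We say that $\lambda$ is \emph{adapted} to $\chi$ if $\Delta$ vanishes on
$\g^{j,-j}$ for every $j\ge1$.

\begin{lemma}[Adapted forms]\label{lem:adapted}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $j\ge1$, the map $x\mapsto\lambda(x^{[p]})$ is $p$-semilinear on
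$\g^{j,-j}$, and hence so is $\Delta$.
\item An adapted form exists. If $h\ge2$, it agrees with $\chi$ on
$\g_{(h-1)}$.
\item The form $\lambda=\chi$ is adapted if $h\le p$, and also if $\chi$
is homogeneous of degree prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x,y\in\g^{j,-j}$, Jacobson's formula writes
$(x+y)^{[p]}-x^{[p]}-y^{[p]}$ as a sum of brackets $[x,w]$ and $[y,w]$
with $w\in\g_{(2j)}\subseteq\g_{(j+1)}$. The form $\lambda$ kills these
brackets. This proves (1).

For (2), define $\lambda$ on $\g_{(j)}$ by descending induction on
$j\ge1$. Its restriction to $\g_{(j+1)}$ already determines the space
$\g^{j,-j}$ and the function
\[
 \mu(x)=\bigl(\chi(x)^p+\lambda(x^{[p]})\bigr)^{1/p}
 \qquad(x\in\g^{j,-j}),
\]
which is linear by (1). Since
$\g^{j,-j}\cap\g_{(j+1)}\subseteq\g^{j+1,-j-1}$, the forms $\mu$ and
$\lambda$ agree on this intersection. Take a common extension to
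$\g_{(j)}$, and at the end extend arbitrarily from $\g_{(1)}$ to $\g$.
If an adapted $\lambda$ vanishes on $\g_{(j+1)}$, with $j\ge1$, then
$\g^{j,-j}=\g_{(j)}$ and $\Delta=\chi^p-\lambda^p$ there. Thus
$\lambda=\chi$ on $\g_{(j)}$, and descending induction gives the second
assertion of (2).

For $\lambda=\chi$ we have $\Delta(x)=\chi(x^{[p]})$. This vanishes on
$\g_{(1)}$ if $h\le p$. In the homogeneous case it vanishes on homogeneous
elements, and these span $\g^{j,-j}$. Now use (1).
\end{proof}

\begin{lemma}[Brackets and powers]\label{lem:brackets}
One has
\[
 [\g^{a,b},\g^{a',b'}]\subseteq\g^{a+a',\,\min(a+b',\,a'+b)},\qquad
 (\g^{a,b})^{[p]}\subseteq\g^{pa,\,(p-1)a+b}.
\]
\end{lemma}

\begin{proof}
The first indices come from the grading and Jacobson's formula. For the
second, let $x\in\g^{a,b}$ and $y\in\g^{a',b'}$, and use
\[
 \beta([x,y],w)=\beta(x,[y,w])-\beta(y,[x,w]),\qquad
 \beta(x^{[p]},w)=\beta\bigl(x,(\ad x)^{p-1}w\bigr).
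\]
If $w\in\g_{(1-e)}$ with $e=\min(a+b',a'+b)$, then $[y,w]\in\g_{(1-b)}$
and $[x,w]\in\g_{(1-b')}$. If instead $e=(p-1)a+b$, then
$(\ad x)^{p-1}w\in\g_{(1-b)}$.
\end{proof}

Let $\z_j$ be the image of $\g^{j,j}$ in $\g_j=\g_{(j)}/\g_{(j+1)}$. By
Lemma~\ref{lem:brackets}, $\z=\bigoplus_j\z_j$ is a graded restricted
subalgebra of $\g$.

\begin{lemma}[Filtered symplectic basis]\label{lem:basis}
There is a decomposition $\g=\bigoplus_{b\le a}V^{a,b}$ with
\begin{equation}\label{eq:split}
 \g^{a,b}=\bigoplus_{a'\ge a,\ b'\ge b}V^{a',b'}.
\end{equation}
The spaces $V=\bigoplus_{b<a}V^{a,b}$ and $Z=\bigoplus_aV^{a,a}$ are
orthogonal. The space $V$ has a symplectic basis each of whose pairs lies
in some $V^{a,b}\times V^{-b,-a}$, and $\beta(V^{a,a},V^{a',a'})=0$ for
$a+a'>0$.
\end{lemma}

\begin{proof}
Let $\deg x$ be the largest $j$ with $x\in\g_{(j)}$. If $\beta\ne0$,
choose $x$ outside its radical and of maximal degree. Then choose $x'$ of
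maximal degree with $\beta(x,x')=1$. Every $y$ has the form
\[
 y=\beta(y,x')x+\beta(x,y)x'+y'',\qquad y''\perp x,x',
\]
and by maximality each nonzero summand has degree at least $\deg y$.
Repeat in the orthogonal complement of $x,x'$. We obtain a basis of $\g$
which contains a basis of each $\g_{(j)}$, and which consists of mutually
orthogonal symplectic pairs and a basis of the radical.

Place a basis vector of degree $a$ in $V^{a,-a^*}$ if it has a partner of
degree $a^*$ with $a+a^*>0$, and in $V^{a,a}$ otherwise. The space
$\g_{(1-b)}^\perp$ is spanned by the basis vectors having no partner of
degree greater than $-b$. This gives \eqref{eq:split}, and the other
assertions hold by construction.
\end{proof}

If $\lambda$ is homogeneous of positive degree, we choose the basis to be
homogeneous. Then $Z=\z=\g^\lambda$.

\begin{lemma}[Lifting matrix units]\label{lem:lift}
Let $A$ be an algebra with a finite decreasing filtration $F^wA$,
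$w\in\frac12\mathbb Z$. Suppose that $\gr A$ contains homogeneous matrix
units $\bar e_{ij}$, $1\le i,j\le N$, with $\sum_i\bar e_{ii}=1$. Then
$A\cong\Mat_N(eAe)$ for an idempotent $e\in F^0A$ with symbol
$\bar e_{11}$. For all idempotents $e,e'\in F^0A$ one has
$\gr(eAe')=\bar e(\gr A)\bar e'$.
\end{lemma}

\begin{proof}
The ideal $F^{>0}A$ of $F^0A$ is nilpotent, so the $\bar e_{ii}$ lift to
orthogonal idempotents $e_i\in F^0A$ with sum $1$. Let $w_i$ be the degree
of $\bar e_{1i}$. Lift $\bar e_{1i}$ to $a_i\in e_1(F^{w_i}A)e_i$ and
$\bar e_{i1}$ to $b_i\in e_i(F^{-w_i}A)e_1$. Then $a_ib_i$ is a unit of
$e_1(F^0A)e_1$. After multiplying $b_i$ on the right by its inverse,
$a_ib_i=e_1$. Now $e_i-b_ia_i$ is an idempotent in $F^{>0}A$, hence zero.
So the $b_ia_j$ are matrix units, and we take $e=e_1$. The last assertion
holds because $a\mapsto eae'$ is a projection preserving the filtration.
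\end{proof}

\section{The matrix factor and its corner}\label{sec:corner}

Fix a form $\lambda$ adapted to $\chi$. By \eqref{eq:split}, each
$x\in\z_j$ has a unique lift $\tilde x\in V^{j,j}$. For homogeneous
$x,y\in\z$ put $\omega(x,y)=\beta(\tilde x,\tilde y)$ if their degrees
have sum zero, and $\omega(x,y)=0$ otherwise. Put
$\kappa(x)=\Delta(\tilde x)$ if $x$ has degree zero, and $\kappa(x)=0$
otherwise. Let $B$ be the graded algebra generated by the vector space
$\z$, with the relations
\begin{equation}\label{eq:B}
 xy-yx=[x,y]+\omega(x,y),\qquad x^p=x^{[p]}+\kappa(x)
\end{equation}
for homogeneous $x,y$. Ordered monomials with exponents less than $p$ span
$B$, so $\dim B\le p^{\dim\z}$. If $\z\subseteq\g_{(1)}$, then
$B=u_0(\z)$. If $\lambda$ is homogeneous of positive degree and
$\chi(\g_0)=0$, then $B=u_0(\g^\lambda)$.

\begin{theorem}[The graded corner]\label{thm:corner}
Put $2m=\dim V=\dim\g/\z$. Then $\dim B=p^{\dim\z}$ and
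$u_\chi(\g)\cong\Mat_{p^m}(C)$, where $C$ has a finite decreasing
filtration with $\gr C\cong B$. If $h\ge2$, then $\z\subseteq\g^\xi$ and
$r(\chi)\ge m\ge d(\xi)$.
\end{theorem}

\begin{proof}
\emph{The filtration.} In $A=u_\chi(\g)$ put $\hat x=x-\lambda(x)$. Then
\begin{equation}\label{eq:hat}
 [\hat x,\hat y]=\widehat{[x,y]}+\beta(x,y),\qquad
 \hat x^{\,p}=\widehat{x^{[p]}}+\Delta(x).
\end{equation}
Give $V^{a,b}$ the weight $(a+b)/2$, and give scalars the weight zero. Let
$x\in V^{a,b}$ and $y\in V^{a',b'}$ have weights $w$ and $w'$. By
Lemma~\ref{lem:brackets} and \eqref{eq:split}, the components of $[x,y]$
and of $x^{[p]}$ have weight at least
\begin{equation}\label{eq:gain}
 w+w'+\tfrac12\min(a-b,\,a'-b')\qquad\text{and}\qquad
 pw+\tfrac12(p-1)(a-b),
\end{equation}
respectively. By Lemma~\ref{lem:basis}, $\beta(x,y)=0$ if $w+w'>0$. If
$w\ge0$ and $(a,b)\ne(0,0)$, then $a\ge1$ and $x\in\g^{a,-a}$, so
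$\Delta(x)=0$.

Thus rewriting a word by \eqref{eq:hat} never lowers its weight. Take the
basis $x_i$ of Lemma~\ref{lem:basis}. By the PBW theorem, the ordered
monomials in the $\hat x_i$ with exponents less than $p$ form a basis of
$A$. Let $F^wA$ be the span of those of weight at least $w$. It contains
every word of weight at least $w$, so $F$ is a finite algebra filtration.
The symbols of the $\hat x_i$ generate $\gr A$.

\emph{The Weyl factor.} For $v\in V^{a,b}\subseteq V$ let $\bar v$ be the
symbol of $\hat v$, and extend linearly to $V$. Since $a-b>0$, the
estimates above give
\[
 [\bar v,\bar v']=\beta(v,v'),\qquad \bar v^{\,p}=0
\]
for basis vectors of $V$. In the second relation, $\Delta(v)$ is zero for
$w\ge0$ and has weight greater than $pw$ for $w<0$. By Jacobson's formula
both relations hold on all of $V$. The symplectic basis therefore gives
homogeneous elements $P_i,Q_i$, $1\le i\le m$, forming commuting pairs
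with $[P_i,Q_i]=1$ and $P_i^p=Q_i^p=0$. They generate
\[
 M\cong\operatorname{End}_k\bigl(k[Q_1,\ldots,Q_m]/(Q_1^p,\ldots,Q_m^p)\bigr),
\]
with $P_i$ acting as $\partial/\partial Q_i$. The matrix units of the
monomial basis are homogeneous.

\emph{Its centralizer.} For $x\in\z_j$ let $\bar x$ be the symbol of
$\tilde x-\lambda(\tilde x)$, of weight $j$. The weight-$j$ part of
$\g^{j,j}$ is $V^{j,j}$. Hence Lemma~\ref{lem:brackets} and \eqref{eq:hat}
show that the $\bar x$ satisfy \eqref{eq:B}. For
$v\in V^{a,b}\subseteq V$ we have $\beta(\tilde x,v)=0$ and
$[\tilde x,v]\in\g^{a+j,b+j}$. The part of this space of weight
$j+(a+b)/2$ is $V^{a+j,b+j}\subseteq V$. So $\ad\bar x$ preserves
$\bar V$. Being a derivation, it acts there by an element of
$\mathfrak{sp}(V)$.

Let $\mathcal Q\subseteq M$ be the span of the squares $\bar v^2$,
$v\in V$. The identity $[\bar v^2,\bar v']=2\beta(v,v')\bar v$ shows that
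$\mathcal Q$ is a Lie algebra and that
$\ad:\mathcal Q\to\mathfrak{sp}(V)$ is onto. This map is bijective, since
$\dim\mathcal Q\le\dim S^2V$. As $(\bar v^2)^p=0$, Jacobson's formula
shows that $\mathcal Q$ is closed under $p$th powers. Let
$q(x)\in\mathcal Q$ act on $\bar V$ as $\bar x$ does. Uniqueness shows
that $q(x)$ has weight $j$, and with \eqref{eq:B} it gives
\[
 [q(x),q(y)]=q([x,y]),\qquad q(x)^p=q(x^{[p]}).
\]
The element $\theta(x)=\bar x-q(x)$ commutes with $M$. Consequently
\begin{align*}
 [\theta(x),\theta(y)]&=[\bar x,\bar y]-[q(x),q(y)]
   =\theta([x,y])+\omega(x,y),\\
 \theta(x)^p&=\bar x^{\,p}-q(x)^p=\theta(x^{[p]})+\kappa(x).
\end{align*}
We obtain a graded surjection $M\otimes B\to\gr A$. Its source has
dimension at most $p^{2m+\dim\z}=\dim A$, so it is an isomorphism and
$\dim B=p^{\dim\z}$. Lemma~\ref{lem:lift} now gives $C$.

\emph{The leading form.} Let $h\ge2$, $x\in\z_j$ and $y\in\g_{h-1-j}$.
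Then $y\in\g_{(1-j)}$, so Lemma~\ref{lem:adapted}(2) gives
$\xi([x,y])=\beta(\tilde x,y)=0$. Hence $x\in\g^\xi$.
\end{proof}

\section{Simple modules and extensions}\label{sec:nonsingular}

From now on $\g$ is one of the algebras \eqref{eq:families}.

\begin{lemma}[Nonsingular heights]\label{lem:nonsingular}
Every character of height $2\le h\le p-3$ is nonsingular.
\end{lemma}

\begin{proof}
Since $\g^\xi$ is graded, it suffices to prove
$\g_{h-1}\subseteq[y,\g]$ for each nonzero homogeneous $y$ of negative
degree. According to the type, $\g_{h-1}$ is spanned by the standard
fields $f\partial_i$, $D_{ij}(f)$, $D_H(f)$ or $D_K(f)$, with $f$ a
polynomial of degree at most $h+1\le p-2$. The operator $\ad y$ acts on
$f$ as a nonzero constant vector field, with one exception. In the Contact
case with $y\in\g_{-1}$, it acts as a nonzero constant field in the
symplectic variables plus a term lowering the exponent of the Contact
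variable $x_n$. A polynomial of degree at most $p-2$ can be integrated
along any nonzero constant field. Induction on the exponent of $x_n$
removes the additional term.
\end{proof}

\begin{proposition}[Reduction to degree zero]\label{prop:simple}
The conclusions of Theorem~\ref{thm:main}\textup{(3)} hold at every
nonsingular character, for any adapted form $\lambda$. Moreover
\begin{equation}\label{eq:rank}
 d(\lambda)=m+\tfrac12\rk\omega .
\end{equation}
\end{proposition}

\begin{proof}
Here $\z\subseteq\g^\xi\subseteq\g_{(0)}$, so $B$ has no negative degrees.
Thus $C=F^0C$, the ideal $F^1C$ is nilpotent, and $C/F^1C=B_0$. The simple
modules of $B$, of $C$ and of $B_0$ are therefore the same. Those of
$\Mat_{p^m}(C)$ are the column modules $L(E)=E^{p^m}$. Primitive
idempotents $\bar e,\bar e'$ of $B_0$ are primitive in $B$ and lift to
primitive idempotents $e,e'$ of $C$. By Lemma~\ref{lem:lift},
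$\dim eCe'=\dim\bar eB\bar e'$, so the Cartan matrices agree.

Let $N$ be a filtered $C$-module, and let $\bar P\to\gr N$ be a graded
surjection from a sum of shifted modules $B\bar e$. Lifting the
idempotents and the images of the generators gives a filtered map
$P\to N$, with $P$ projective and $\gr P=\bar P$. It is onto on every term
of the filtration. Hence the graded module of its kernel is the kernel of
$\bar P\to\gr N$. By repetition, the minimal graded projective resolution
$\bar P_\bullet$ of $E$ over $B$ lifts to a projective resolution
$P_\bullet$ over $C$. Therefore
\[
 \dim\Ext^i_C(E,E')\le\dim\Hom_C(P_i,E')
 =\dim\Hom_B(\bar P_i,E')=\dim\Ext^i_B(E,E').
\]
By \eqref{eq:B}, $\Hom_k(E,E')$ is a restricted $\z$-module. For any
restricted $\z$-module $X$, the product $X\otimes E$ is a $B$-module, and
\[
 \Hom_B(X\otimes E,E')=\Hom_\z\bigl(X,\Hom_k(E,E')\bigr).
\]
The $B$-module $u_0(\z)\otimes E$ is generated by $1\otimes E$, so it is
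free by dimension. Tensoring a free $u_0(\z)$-resolution of $k$ with $E$
gives $\Ext^i_B(E,E')\cong H^i(u_0(\z),\Hom_k(E,E'))$.

Finally $V^{a,a}=0$ for $a<0$. By Lemma~\ref{lem:basis}, the rank of
$\beta$ on $Z$ is then its rank on $V^{0,0}$. This gives \eqref{eq:rank}.
\end{proof}

\section{The sharp bound in the four families}\label{sec:sharp}

\subsection{Moving a character to the lowest degree}

We use the fact that the Lie algebra of the algebraic group
$G=\operatorname{Aut}\g$ contains $\ad\g_{(0)}$ \cite{Wilson}; see also
\cite{LN}. Since $\g$ has no centre, its automorphisms are restricted, and
$r(\chi)$ is constant on $G$-orbits. Let $\g_{\min}$ be the lowest
component of $\g$. It is $\g_{-2}$ in the Contact case and $\g_{-1}$
otherwise.

\begin{lemma}\label{lem:move}
Every $\chi\ne0$ has a $G$-conjugate which is nonzero on $\g_{\min}$.
\end{lemma}

\begin{proof}
The span of $G\g_{\min}$ is $G$-stable, hence $\g_{(0)}$-stable. The
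negative part of $\g$ annihilates $\g_{\min}$. Simplicity and the PBW
theorem give $\g=U(\g)\g_{\min}=U(\g_{(0)})\g_{\min}$, so this span is
$\g$.
\end{proof}

\subsection{The Poisson plane}

Let $\pp\subset k[u,v]/(u^p,v^p)$ be the span of the monomials other than
$u^{p-1}v^{p-1}$, under the Poisson bracket. Grade it by
$\deg u^av^b=a+b-2$. It is restricted, with $(uv)^{[p]}=uv$ and all other
monomials sent to zero. Write $c$ for the central element $1$. Then
$\pp/kc=H(2)^{(2)}$ and $\pp_0\cong\mathfrak{sl}_2$.

For a simple restricted $\mathfrak{sl}_2$-module $E$, let $I(E)$ be the
restricted $H(2)^{(2)}$-module induced from $E$, with the positive part
acting trivially on $E$. It has dimension $p^2\dim E$. By Holmes
\cite{Holmes}, the simple restricted $H(2)^{(2)}$-modules are the trivial
module, the adjoint module of dimension $p^2-2$, and the $I(E)$ with
$\dim E\ge3$; see \cite[Lemma~2.5]{HS}.

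\begin{lemma}[Poisson modules]\label{lem:poisson}
If $c$ acts on a simple $\pp$-module $N$ by a nonzero scalar, then $p^2$
divides $\dim N$.
\end{lemma}

\begin{proof}
Let $\psi$ be the $p$-character of $N$.

\emph{Case $\psi(\pp_{(1)})\ne0$.} Let $\xi\in\pp_\ell^*$, $\ell\ge1$, be
the leading form. As a $\pp_0$-module, $\pp_\ell$ is $S^e(k^2)$ or its
dual, with $e=\min(\ell+2,\,2p-4-\ell)$. Since $1\le e\le p-1$, it is
simple and nontrivial. The two-dimensional subalgebras of $\pp_0$ are its
Borel subalgebras, so none of them annihilates $\xi$. Thus $\xi$ pairs
$\pp_0$ with $\pp_\ell$ in rank at least two, and $d(\xi)\ge2$. Apply
Theorem~\ref{thm:corner}.

\emph{Case $\psi(\pp_{(1)})=0$, $\psi(\pp_0)\ne0$.} After a substitution
from $\mathrm{SL}_2$ we have $\psi(u^2)\ne0$. Regrade $\pp$ by
$\deg u^av^b=a-b$. The new leading form $\xi$ has degree two and is a
multiple of the coefficient of $u^2$. It pairs $u$ with $u^2v$, $v$ with
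$u^3$, and $uv$ with $u^2$. So $d(\xi)=3$, and Theorem~\ref{thm:corner}
applies again.

\emph{Case $\psi(\pp_{(0)})=0$.} A simple $\pp_{(0)}$-submodule $E$ of $N$
is restricted and is killed by $\pp_{(1)}$. Let $F^jN$ be spanned by the
images of $E$ under the homogeneous elements of $U(\pp)$ of degree at
least $j$. Then $F^0N=E$ and $F^1N=0$, and $E$ generates $\gr N$. The
element $c$ and the elements $x^p-x^{[p]}$, with $x$ homogeneous, act on
$N$ by scalars. These scalars are nonzero only in negative degrees, so all
these elements kill $\gr N$. Hence $\gr N$ is a quotient of $I(E)$. This
settles the case $\dim E\ge3$.

Let $\dim E\le2$. The composition factors of $I(E)$ are then trivial or
adjoint. At most $p\dim E$ of them are trivial, this being the dimension
of the zero weight space of $uv$. It follows that $I(E)$ has $\dim E$
adjoint factors and $2\dim E$ trivial ones. Thus
\[
 \dim N=a(p^2-2)+b,\qquad 0\le a\le2,\quad 0\le b\le4 .
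\]
Taking the trace of $[u,v]=c$ shows that $p$ divides $\dim N$. As
$|b-2a|\le4<p$, we get $b=2a$ and $\dim N=ap^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (2) is Theorem~\ref{thm:corner}. Part (3) is
Lemma~\ref{lem:nonsingular} with Proposition~\ref{prop:simple}. For the
inequality in (1) we may assume $\chi(\g_{\min})\ne0$, by
Lemma~\ref{lem:move}.

\emph{Types $W$, $S$ and $H$.} Reverse the sign of the grading. The
leading form becomes $\eta=\chi|_{\g_{-1}}$, now of degree one. The
algebra $\g_0$ is $\mathfrak{gl}_n$, $\mathfrak{sl}_n$ or
$\mathfrak{sp}_n$, so $\g_0\eta=\g_{-1}^*$. Hence $d(\eta)=n$, and
Theorem~\ref{thm:corner} gives $r(\chi)\ge n$.

\emph{Type $K$.} Write $n=2s+1$ and $c=D_K(1)$, and let $z\in\g_0$ be the
grading element. Then $c^p=\chi(c)^p\ne0$ and $[z,c]=-2c$ in $u_\chi(\g)$.
The elements $P=-\frac12c^{-1}z$ and $Q=c-\chi(c)$ satisfy $[P,Q]=1$ and
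$Q^p=0$. Let $N$ be a module and $N_0$ the kernel of $Q$ on it. For
$w\in N_0$ one has $Q^{p-1}P^{p-1}w=-w$. So all Jordan blocks of $Q$ have
size $p$, and $\dim N=p\dim N_0$.

On functions independent of $x_n$, the Contact bracket is the Poisson
bracket. The $s$ symplectic coordinate planes therefore give $s$ commuting
copies of $\pp$ in $\g$, with common central element $c$. They preserve
$N_0$. Each composition factor of $N_0$ over $\pp^{\oplus s}$ is a tensor
product of $s$ modules as in Lemma~\ref{lem:poisson}. Hence $p^{2s}$
divides $\dim N_0$, and $p^n$ divides $\dim N$.

Finally, in all types, let $h\le0$. Then
$u_\chi(\g)\otimes_{u_0(\g_{(0)})}k$ has dimension $p^n$, so $r(\chi)=n$.
\end{proof}

\begin{remark}
A nonzero character of $K(n;\mathbf1)^{(1)}$ supported on $\g_{-2}$ has
$d(\chi)=(n+1)/2$ and $r(\chi)=n$. At such characters
Theorem~\ref{thm:main}(1) is stronger than the Kac--Weisfeiler bound.
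\end{remark}

\section{The Kac--Weisfeiler bound}\label{sec:kw}

\subsection{Characters of exact depth}

Shi calls a restricted Lie algebra $\q$ \emph{quasi-normalized} if
$x^{[p]}=0$ holds whenever $(x^{[p]})^{[p]}=0$, and also whenever
$x\in[\q,\q]$ and $x^{[p]}$ is central. We use two results from
\cite[Lemma~5.4 and Theorem~B(d)]{Shi}, both for $\dim\q<p$. First, a
restricted subalgebra $\q\subseteq\mathfrak{gl}_N$ with $N<p$ is
quasi-normalized. Second, if $\q$ is quasi-normalized and $\psi\in\q^*$,
then $p^{d(\psi)}$ divides the dimension of every simple
$u_\psi(\q)$-module and is the dimension of one of them.

\begin{proposition}\label{prop:exact}
The conclusions of Theorem~\ref{thm:depth} hold in cases \textup{(a)},
\textup{(b)} and \textup{(c)}.
\end{proposition}

\begin{proof}
In each case $\chi$ is nonsingular, and $\lambda=\chi$ is adapted by
Lemma~\ref{lem:adapted}(3). In (a) we have $B=u_0(\g^\chi)$. In (b) we
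have $B=u_0(\z)$ and $B_0=k$. In both cases $\omega=0$ and $B_0$ has a
one-dimensional module. Proposition~\ref{prop:simple} gives
$r(\chi)=m=d(\chi)$, and $C$ is the terminal corner.

Assume (c). Write $x_0$ for the degree-zero component of
$x\in\g^{0,0}=V^{0,0}\oplus\g^{1,0}$. The form $\chi$ kills
$[\g^{0,0},\g^{1,0}]$ by definition, and it kills $(\g^{1,0})^{[p]}$ since
$h\le p$. So $\g^{1,0}\cap\ker\chi$ is a restricted ideal of $\g^{0,0}$,
and it contains $\g_{(h)}$. Let $\q$ be the quotient, and $\psi$ the form
induced by $\chi$. Then $\q$ is an extension of $\z_0$ by a central ideal
$\mathfrak c$, of dimension at most one and with zero $p$-map. Moreover
$\dim\q\le n^2+1<p$ and $d(\psi)=\frac12\rk\omega$.

By \eqref{eq:B}, the map $x\mapsto x_0+\chi(x)$ induces a surjection
$u_\psi(\q)\to B_0$. It kills the central nilpotent elements $y-\psi(y)$,
$y\in\mathfrak c$, and by dimension they generate its kernel. Thus
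$u_\psi(\q)$ and $B_0$ have the same simple modules. By \eqref{eq:rank}
and Shi's second result, it remains to prove that $\q$ is
quasi-normalized.

Suppose that the image of $x\in\g^{0,0}$ in $\q$ satisfies either premise
of that definition. Then $x_0$ is $p$-nilpotent. For the second premise
this is Shi's first result, applied to
$\z_0\subseteq\mathfrak{gl}(\g_{-1})$. Hence $x$ is a nilpotent derivation
of the truncated polynomial ring, preserving its maximal ideal
$\mathfrak m$. Choose linear coordinates with
\[
 x(y_i)\in ky_{i+1}+\cdots+ky_n+\mathfrak m^2\qquad(1\le i\le n),
\]
and give $y_i$ the weight $n+i-1$. Then $x$ raises weights by at least
one. Every monomial of $x^p(y_i)$ therefore has weight greater than
$p\ge2n(h+1)$, and so lies in $\mathfrak m^{h+2}$. In the standard grading
each variable has degree one or two. Thus $x^{[p]}\in\g_{(h)}$, and its
image in $\q$ is zero.
\end{proof}

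\subsection{A counterexample in the Witt--Jacobson algebra}

The bound $r\ge d$ is known to fail for a three-dimensional solvable
algebra with $[t,x]=x$ and $x^{[p]}$ central and nonzero. This example is
due to Feldvoss; see \cite[\S1.1]{Shi}. We reproduce its mechanism inside
a coadjoint stabilizer of $W(n)$. The following result completes the proof
of Theorem~\ref{thm:depth}.

\begin{proposition}\label{prop:counter}
For $n\ge p+3$, the algebra $\g=W(n)$ has a nonsingular character $\chi$
of height $p+1$ and a simple $u_\chi(\g)$-module of dimension $p^m$ with
$m<d(\chi)$.
\end{proposition}

\begin{proof}
\emph{The leading form.} Name $p+3$ of the variables $y_1,y_2$ and $z_i$,
$i\in\mathbb Z/(p+1)$, and put $R=k[y_1,y_2]/(y_1^p,y_2^p)$. For
$N\in\Mat_{p+1}(R)$ let $D_N=\sum_{i,j}N_{ij}z_i\partial_{z_j}$. Then
$[D_N,D_{N'}]=D_{[N,N']}$ and $D_N^{[p]}=D_{N^p}$. Let $X$ have
$(i+1,i)$ entry $y_1$ for even $i$ and $y_2$ for odd $i$, and no other
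nonzero entries. With $e=(p+1)/2$, the matrix $X^{p+1}$ is the scalar
$(y_1y_2)^e$. Define
\[
 \xi(D_N)=\text{the coefficient of $(y_1y_2)^e$ in }\tr(XN),
\]
and let $\xi$ vanish on the monomial fields not of the form $D_N$. This
form is homogeneous of degree $p$. For $x=D_X\in\g_1$ it gives
$\xi(x^{[p]})=p+1=1$.

We claim that $x\in\g^\xi$. Grade $\g$ by the total degree in the $z_i$,
and also by the degree in each unnamed variable. Both $x$ and $\xi$ have
degree zero for these gradings. So it suffices to evaluate $\xi([x,D])$ on
the fields $D_N$, $f\partial_{y_i}$ and $fw\partial_w$, where $f\in R$ and
$w$ is an unnamed variable. For the first, $\tr(X[X,N])=0$. For the
second, $[D,x]=D_{D(X)}$, and the matrix $X\,D(X)$ has zero diagonal. The
third commutes with $x$. This proves the claim. The Euler field $t$ also
lies in $\g^\xi$, because $\xi$ has degree $p$, and $[t,x]=x$.

Identify $\g^*$ with the $n$-tuples of truncated polynomials in
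$\partial_1,\ldots,\partial_n$, applied to the coefficients of a field at
the origin. For $0\ne\partial\in\g_{-1}$, the form $\xi\circ\ad\partial$
is the tuple of $\xi$ multiplied by $\partial$. All exponents in $\xi$ are
at most $e\le p-2$. So no truncation occurs, and the product is nonzero.
Hence $\g^\xi\subseteq\g_{(0)}$.

\emph{The character.} Take $\lambda=\xi$. The spaces $\g^{j,-j}$ are
graded, and $\g^{1,-1}\cap\g_1=\g^\xi\cap\g_1$. By
Lemma~\ref{lem:adapted}(1) there is a form $\eta$, homogeneous of degree
one, with
\[
 \eta(y)^p=-\xi(y^{[p]})\qquad(y\in\g^\xi\cap\g_1).
\]
Put $\chi=\xi+\eta$. Then $\Delta(y)=\eta(y)^p+\xi(y^{[p]})$ vanishes on
the homogeneous elements of each $\g^{j,-j}$, $j\ge1$. Thus $\xi$ is
adapted to $\chi$, with $m=d(\xi)$ and $B=u_0(\g^\xi)$. By
Proposition~\ref{prop:simple}, the trivial $B_0$-module gives a simple
$u_\chi(\g)$-module of dimension $p^{d(\xi)}$.

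\emph{The rank.} Restrict the form $(\xi+\epsilon\eta)([\cdot,\cdot])$ to
$V\oplus kt\oplus kx$. Since $t,x\in\g^\xi$ and $\eta([t,x])=-1$, its
determinant is $\epsilon^2\det(\beta|_V)$ modulo $\epsilon^3$. Hence
$d(\xi+\epsilon\eta)>d(\xi)$ for some $\epsilon\ne0$. A grading
automorphism carries $\xi+\epsilon\eta$ to a nonzero multiple of $\chi$.
Therefore $d(\chi)>d(\xi)$.
\end{proof}

\section{Self-extensions}\label{sec:self}

Suppose that $\z\subseteq\g_{(1)}$. Then $B=u_0(\z)$, and $C$ is local
with radical $J=F^1C$. There is one simple module $L$, and
Proposition~\ref{prop:simple} gives
\begin{equation}\label{eq:upper}
 \dim\Ext^1_{u_\chi(\g)}(L,L)=\dim J/J^2\le\dim H^1(u_0(\z),k).
\end{equation}
The right side is the minimal number of generators of the restricted Lie
algebra $\z$. We prove equality in the two cases of Theorem~\ref{thm:ext}.

\subsection{The Witt algebra}

\begin{proof}[Proof of Theorem~\ref{thm:ext}\textup{(1)}]
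Use the basis $e_i$, $-1\le i\le p-2$, with $[e_i,e_j]=(j-i)e_{i+j}$. For
$-1\le i\le h$, the leading form pairs $e_i$ with $e_{h-1-i}$, with value
$(h-1-2i)\chi(e_{h-1})$. Since $|h-1-2i|\le h+1<p$, we find
\[
 \g^\xi=ke_a\oplus\g_{(b)},\qquad
 (a,b)=\begin{cases}
 (h+1,\ h+2),&h\text{ even},\\
 ((h-1)/2,\ h+1),&h\text{ odd}.
 \end{cases}
\]
Take $\lambda=\chi$. Then $\g_{(h+1)}$ lies in the radical of $\beta$, so
$\g_{(h+1)}\subseteq\z\subseteq\g^\xi$. The outer terms differ in
dimension by at most one, and both $\z$ and $\g^\xi$ have even codimension
in $\g$. Hence $\z=\g^\xi$. Bracketing with $e_a$ shows that
$[\z,\z]=\g_{(a+b)}$. By \eqref{eq:upper}, $\dim J/J^2$ is at most the
number of $e_i\in\z$ with $i<a+b$.

Lift each $e_i\in\z$ to $\Theta_i\in F^iC$. The ordered monomials in the
$\Theta_i$ with exponents less than $p$ form a basis of $C$, and those of
degree at least $j$ span $F^jC$. A word of length at least two which is
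not a power of $\Theta_a$ lies in $F^{a+b}C$. So does $\Theta_a^p$,
because $b\le4a$. Thus
\[
 J^2\subseteq k\Theta_a^2+\cdots+k\Theta_a^{p-1}+F^{a+b}C .
\]
The $\Theta_i$ with $i<a+b$ are therefore independent modulo $J^2$. Their
number is $1+\min\{a,\,p-1-b\}$, which is the stated value.
\end{proof}

\begin{remark}
For even $h$ with $p\le2h+1$, and for $(p,h)=(7,2)$, Ma computed the
Poincar\'e series of $\Ext^*(L,L)$ to be $(1-t)^{-(p-h-2)}$
\cite[\S15]{Ma}. In these cases $\z$ is abelian of dimension $p-h-2$, with
zero $p$-map. The bound of Theorem~\ref{thm:main}(3) is therefore attained
there in every degree.
\end{remark}

\subsection{Higher rank}

Let $\g=W(n)$, and let $\varepsilon_i$ denote the unit multi-indices.

\begin{lemma}[Deep commutators]\label{lem:deep}
For $s\ge0$ one has $\g_{(2s+1)}\subseteq[\g_{(s)},\g_{(s)}]$.
\end{lemma}

\begin{proof}
Let $x^\gamma\partial_i$ have degree at least $2s+1$. Write
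$\gamma+\varepsilon_i$ as an ordered sum of unit multi-indices; there are
at least $2s+3$ terms. Put $\varepsilon_i$ in position $s+2$ and, if
$\gamma_i=p-1$, also in the first and last positions. Let $\alpha$ be the
sum of the first $s+1$ terms or of the first $s+2$ terms, and let
$\alpha'$ be the sum of the rest. Then $x^\alpha\partial_i$ and
$x^{\alpha'}\partial_i$ are nonzero elements of $\g_{(s)}$, with bracket
$(\alpha'_i-\alpha_i)x^\gamma\partial_i$. The two possible coefficients
differ by $2$, so one is nonzero.
\end{proof}

\begin{lemma}[General stabilizers]\label{lem:generic}
Let $n\ge2$ and $10\le\ell\le p-3$. Then $\g^\chi\subseteq\g_{(3)}$ for
$\chi$ in a dense open subset of $\g_\ell^*$.
\end{lemma}

\begin{proof}
Fix $-1\le j\le2$. It suffices to prove
$\dim[y,\g_{\ell-j}]\ge\dim\g_j$ for all $0\ne y\in\g_j$. Indeed, the
pairs $(ky,\chi)$ with $y\in\g^\chi$ then form a closed subset of
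$\mathbb P(\g_j)\times\g_\ell^*$ of dimension less than $\dim\g_\ell$.

The lines $ky$ violating the inequality form a closed set, stable under
the diagonal torus of $\mathrm{GL}_n$. If it is nonempty, it has a fixed
point. So we may assume $y=x^\alpha t$ with
$0\ne t\in\mathfrak t=\sum_ikx_i\partial_i$, where $\alpha_i=-1$ is
allowed if $t=x_i\partial_i$. For $\gamma\in\mathbb N^n$ with
$|\gamma|=\ell-j$ and $t'\in\mathfrak t$,
\[
 [x^\alpha t,x^\gamma t']
 =x^{\alpha+\gamma}\bigl(\gamma(t)t'-\alpha(t')t\bigr),
\]
where $\gamma(x_i\partial_i)=\gamma_i$. No truncation occurs, since
$\ell\le p-3$. Each $\gamma$ with $\gamma(t)\ne0$ contributes at least
$n-1$ dimensions.

Let $N_e$ be the number of multi-indices of size $e$. If $t$ is a multiple
of the Euler field, then every $\gamma$ contributes. Otherwise we may
assume $\varepsilon_1(t)\ne\varepsilon_2(t)$. Each string of multi-indices
in the direction $\varepsilon_1-\varepsilon_2$ then has at most one member
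with $\gamma(t)=0$, and exactly one with $\gamma_1=0$. In both cases at
least $N_{\ell-j-1}\ge N_7$ multi-indices contribute. Finally
$N_7\ge2N_3$ for $n\ge2$, so $(n-1)N_7\ge nN_3\ge\dim\g_j$.
\end{proof}

We exclude linear terms from the relations of $C$ by means of an
anti-automorphism. A similar device is used for the Melikian algebra in
\cite{MaMel}.

\begin{proof}[Proof of Theorem~\ref{thm:ext}\textup{(2)}]
The last assertion is Lemma~\ref{lem:generic}. Take $\lambda=\chi$, so
that $\g_{(\ell+2)}\subseteq\z=\g^\chi\subseteq\g_{(3)}$. Let
$y_1,\ldots,y_s$ be a minimal set of homogeneous generators of the
restricted Lie algebra $\z$, of degrees $d_i$. By Lemma~\ref{lem:deep},
\begin{equation}\label{eq:degrees}
 3\le d_i\le2\ell+4 .
\end{equation}

\emph{The anti-automorphism.} Let $\zeta$ be a primitive $2\ell$th root of
unity, and put $\tau(x)=-\zeta^jx$ for $x\in\g_j$. This map reverses
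brackets, commutes with the $p$-map and preserves $\chi$. It extends to an
anti-automorphism of $A=u_\chi(\g)$, of order prime to $p$. It preserves
the filtration of Theorem~\ref{thm:corner}, since the basis is
homogeneous. On $\gr A$ it preserves $\mathcal Q$ and the centralizer of
$M$, and these have zero intersection. Hence
$\tau\theta(x)=-\zeta^j\theta(x)$ for $x\in\z_j$. Also
\[
 \tau(Q_iP_i)=\zeta^\ell P_iQ_i=-1-Q_iP_i .
\]
So $\tau$ fixes the diagonal matrix unit $\bar e\in M$ on which every
$Q_iP_i$ has eigenvalue $(p-1)/2$. Average a lift of $\bar e$ over the
powers of $\tau$, and raise the result to a large power of $p$. This gives
a $\tau$-fixed idempotent $e\in F^0A$ with symbol $\bar e$. By
Lemma~\ref{lem:lift}, $\gr(eAe)\cong B$. Since $A$ has one simple module,
$eAe$ is Morita equivalent to $A$, and we use it as $C$.

\emph{The relations.} Lift $y_i$ to $Y_i\in F^{d_i}C$ with
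$\tau Y_i=-\zeta^{d_i}Y_i$. Let $T$ be the free associative algebra on
$t_1,\ldots,t_s$, with $\deg t_i=d_i$ and with the anti-automorphism
$\tau t_i=-\zeta^{d_i}t_i$. The map $T\to C$, $t_i\mapsto Y_i$, commutes
with $\tau$ and sends $T_{\ge j}$ onto $F^jC$. Its kernel $I$ is therefore
$\tau$-stable, and $\gr I$ is the kernel of $T\to u_0(\z)$.

The latter ideal is generated by homogeneous restricted Lie polynomials
$f$. By minimality of the $y_i$ they have no linear terms, so
$\deg f\ge6$. They also satisfy $\tau f=-\zeta^{\deg f}f$. Choose
$\tilde f\in I$ with lowest component $f$ and with the same eigenvalue. If
$t_i$ occurred as a linear term of $\tilde f$, then $d_i>\deg f$ and
$d_i\equiv\deg f\pmod{2\ell}$. This gives $d_i\ge2\ell+6$, contrary to
\eqref{eq:degrees}. For large $N$, the $\tilde f$ and $T_{\ge N}$ generate
$I$. Hence $I\subseteq(T_{>0})^2$ and $\dim J/J^2=s$.
\end{proof}

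\end{document}
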